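\documentclass[12pt,english]{smfart}

\usepackage{smfthm}
\usepackage{amssymb}

\renewcommand{\phi}{\varphi}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\newcommand{\Qp}{\mathbf{Q}_p}
\newcommand{\Zp}{\mathbf{Z}_p}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\kbar}{\overline{k}}
\newcommand{\zbar}{\overline{\zeta}}
\newcommand{\cat}{\mathcal{A}}
\newcommand{\blk}{\mathfrak{B}}
\newcommand{\cen}{\mathfrak{Z}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\ult}{\mathcal{U}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\hatotimes}{\mathbin{\widehat{\otimes}}}


\title{Admissibility of irreducible unitary $p$-adic representations of $\mathrm{GL}_2(\mathbf{Q}_p)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

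\subjclass{22E50; 11F70; 11S37; 46S10}

\keywords{Unitary Banach representation; admissibility; Schur's lemma; $p$-adic Langlands correspondence; Bernstein center; ultraproduct}

\begin{document}

\begin{abstract}
Let $L$ be a finite extension of $\Qp$. We prove a $p$-adic analogue, for $\GL_2(\Qp)$, of the admissibility theorems of Harish-Chandra and Bernstein: a unitary $L$-Banach representation that satisfies Schur's lemma, and remains irreducible over every complete extension of $L$, is admissible. These two properties characterize the representations classified by the $p$-adic local Langlands correspondence.

We also show that an irreducible unitary representation with a central character is admissible if and only if its reduction is finitely generated, and if and only if it is a simple module over the Banach algebra of the group. There is no restriction on $p$.
\end{abstract}

\maketitle

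\tableofcontents

\setlength{\baselineskip}{18pt}

\section*{Introduction}

The $p$-adic local Langlands correspondence for $G=\GL_2(\Qp)$ (see \cite{Col}, \cite{Pimage} and \cite{CDP}) classifies those absolutely irreducible unitary Banach representations of $G$ that are admissible. For irreducible complex unitary representations of real and $p$-adic reductive groups, admissibility is a theorem, due to Harish-Chandra \cite{HC} and Bernstein \cite{Ber}. It is also a theorem for irreducible smooth mod $p$ representations of $G$ with a central character, by the work of Barthel and Livn\'e \cite{BL} and of Breuil \cite{Bre}. For $p$-adic Banach representations, it has been an assumption ever since Schneider and Teitelbaum introduced it in \cite{ST}. In this article, we deduce it from irreducibility conditions.

Let $L$ be a finite extension of $\Qp$. Topological irreducibility over $L$ is not enough. Diarra \cite{Dia} found infinite dimensional irreducible Banach representations of $\Zp$, and proposition \ref{example} gives an irreducible unitary representation of $G$, with trivial central character, that is not admissible. This representation has endomorphisms that are not scalars, and it becomes reducible over a larger field. Our first result says that there are no other obstructions.

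\begin{enonce*}{Theorem A}
If $\Pi$ is a unitary $L$-Banach representation of $G$, then the following are equivalent:
\begin{enumerate}
\item $\End_G(\Pi)=L$, and $L' \hatotimes_L \Pi$ is irreducible for every complete extension $L'$ of $L$;
\item $\Pi$ is admissible and absolutely irreducible.
\end{enumerate}
\end{enonce*}

By the main theorem of \cite{CDP}, Colmez's functor is therefore a bijection from the non-ordinary representations that satisfy (1) onto the absolutely irreducible $2$-dimensional $L$-linear representations of $\mathrm{Gal}(\overline{\mathbf{Q}}_p/\Qp)$.

Our second result involves neither Schur's lemma nor extensions of scalars. Following Ophir \cite{Oph}, we say that $\Pi \neq 0$ is strongly irreducible if, given any non-zero $v \in \Pi$, every vector of $\Pi$ is of the form $\sum_{g \in G} a_g \cdot gv$ with $a_g \in L$ and $a_g \to 0$. This means that $\Pi$ is a simple module over the Banach algebra $c_0(G,L)$.

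\begin{enonce*}{Theorem B}
If $\Pi$ is a unitary $L$-Banach representation of $G$ with a central character, then the following are equivalent:
\begin{enumerate}
\item $\Pi$ is strongly irreducible;
\item $\Pi$ is irreducible, and has a lattice whose reduction is finitely generated;
\item $\Pi$ is irreducible and admissible.
\end{enumerate}
\end{enonce*}

For example, the universal unitary completion of an irreducible locally algebraic representation is its completion along a finitely generated submodule (see \S 1 of \cite{Eme}). Such a completion need not be admissible, but if it has a central character, then theorem B shows that all of its irreducible quotients are.

The main step in the proof of theorem A is the following result, in which Schur's lemma is not assumed.

\begin{enonce*}{Theorem C}
If $\Pi$ is a unitary $L$-Banach representation of $G$ with a central character, and if $L' \hatotimes_L \Pi$ is irreducible for every complete extension $L'$ of $L$, then the reduction of any lattice of $\Pi$ is a union of representations of finite length.
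\end{enonce*}

Once this is known, $\Pi$ belongs to a block, and we conclude using the finiteness theorems of Pa\v{s}k\=unas \cite{Pimage} and of Pa\v{s}k\=unas and Tung \cite{PT}. The difficulty in theorem C is that the category of all smooth representations has no useful Bernstein center (see \S 1.3 of \cite{DEG}). We choose instead one central element in each of infinitely many blocks. These elements give rise to quotient functors that are asymptotically exact, and an ultraproduct of their kernels is a closed subrepresentation of $L' \hatotimes_L \Pi$ for a large field $L'$.

The closest earlier results are those of Dospinescu and Schraen \cite{DS}, who go in the other direction and deduce Schur's lemma from admissibility, and of Dotto, Emerton and Gee \cite{DEG}, who describe the non-admissible smooth representations of $G$ for $p \geq 5$. The picture of these representations as families over a curve of blocks, and the use of large residue fields to study them, are taken from \cite{DEG}. Note that our proofs are specific to $\Qp$: over other local fields, irreducible mod $p$ representations of $\GL_2$ can already fail to be admissible (see \cite{GLS}).

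\subsection*{Notation}
We write $\OO$ for the ring of integers of $L$, $\varpi$ for a uniformizer and $k$ for the residue field. Let $Z$ be the center of $G$, let $B$ be the upper triangular subgroup, and let $K=\GL_2(\Zp)$ and $K_n = 1+p^n \mathrm{M}_2(\Zp)$ for $n \geq 1$. We denote by $\mu_\lambda$ the unramified character of $\Qp^\times$ that sends $p$ to $\lambda$, and by $\omega$ the character $x \mapsto x|x| \bmod p$.

A unitary representation is a Banach space $\Pi$ with a continuous action of $G$ that has a lattice, by which we mean an open bounded $G$-stable $\OO$-submodule $\Pi^0$. The reduction of the lattice is $\Pi^0/\varpi\Pi^0$, and $\Pi$ is admissible if $(\Pi^0/\varpi\Pi^0)^{K_n}$ is finite for all $n$. We say that $\Pi$ is irreducible if it has exactly two closed subrepresentations, and absolutely irreducible if this remains true over every finite extension of $L$. Maps between Banach spaces are always continuous.

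\section{Banach representations and divisible modules}\label{secban}

In this section, we translate statements about unitary representations into statements about smooth ones. Here $L$ may be any complete discretely valued extension of $\Qp$.

An $\OO[G]$-module is smooth if each of its elements is killed by a power of $\varpi$ and fixed by an open subgroup. It is divisible if multiplication by $\varpi$ is surjective. If $\Pi^0$ is a lattice of $\Pi$, then $M=\Pi/\Pi^0$ is smooth and divisible, and $M[\varpi]$ is isomorphic to $\Pi^0/\varpi\Pi^0$.

Conversely, if $N$ is smooth and divisible, let $\Pi^0(N) = \varprojlim_n N[\varpi^n]$, the transition maps being multiplication by $\varpi$. This module is torsion free and complete, and $\Pi^0(N)/\varpi^n = N[\varpi^n]$. It is therefore a lattice in a unitary representation $\Pi(N)$, and $\Pi(N)/\Pi^0(N)=N$. We have $\Pi^0(\Pi/\Pi^0)=\Pi^0$.

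\begin{lemm}\label{divsub}
The map $\Sigma \mapsto \Sigma/(\Sigma \cap \Pi^0)$ is an increasing bijection from the closed subrepresentations of $\Pi$ onto the divisible submodules of $M=\Pi/\Pi^0$, with inverse $N \mapsto \Pi(N)$.
\end{lemm}

\begin{proof}
If $\Sigma$ is closed, then $\Sigma \cap \Pi^0$ is a lattice of $\Sigma$, so that $\Sigma = \Pi(\Sigma/(\Sigma \cap \Pi^0))$. If $N \subset M$ is divisible, then $\Pi^0(N) \to \Pi^0$ is injective modulo $\varpi$. Hence $\Pi(N)$ is a closed subspace of $\Pi$ whose intersection with $\Pi^0$ is $\Pi^0(N)$.
\end{proof}

We say that $\Pi$ is residually of finite length if $\Pi^0/\varpi\Pi^0$ has finite length. Any two lattices are commensurable, so this does not depend on $\Pi^0$. The property passes to closed subrepresentations and to quotients.

\begin{lemm}\label{closedim}
Let $\Pi_1$ be a Banach space on which $G$ acts by isometries, not necessarily continuously. If $\Pi_2$ is residually of finite length, then every equivariant map $f : \Pi_1 \to \Pi_2$ has closed image.
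\end{lemm}

\begin{proof}
We can assume that the image of $f$ is dense. Let $\Lambda$ be the image of the unit ball of $\Pi_1$. The images of the $\varpi^{-n}\Lambda \cap \Pi_2^0$ in $\Pi_2^0/\varpi\Pi_2^0$ form an increasing and exhaustive sequence of subrepresentations, so one of them is everything. For this $n$, we have $\Pi_2^0 \subset \varpi^{-n} \Lambda + \varpi\Pi_2^0$. Since $\Pi_1$ is complete, successive approximation gives $\Pi_2^0 \subset \varpi^{-n}\Lambda$.
\end{proof}

\section{Smooth representations and blocks}\label{secsm}

In this section, we collect the results on smooth representations that we need. From now on, $L$ is finite over $\Qp$. We fix a continuous character $\zeta : Z \to \OO^\times$, with reduction $\zbar$, and we let $\cat=\cat(\OO)$ be the category of smooth $\OO[G]$-modules on which $Z$ acts by $\zeta$.

A weight is an irreducible smooth $k[KZ]$-module $\sigma$ on which $Z$ acts by $\zbar$. Its restriction to $K$ is $\Sym^r k^2 \otimes \det^s$ with $0 \leq r \leq p-1$ and $0 \leq s \leq p-2$, so there are at most $p(p-1)$ weights. Let $I(\sigma)$ be the compact induction of $\sigma$ from $KZ$ to $G$. An element $\lambda$ of an extension of $k$ is called regular if $\lambda \neq 0$ and $\lambda^2 \neq \zbar(p)$. In this case, $\lambda' = \zbar(p)/\lambda$ is regular and $\lambda' \neq \lambda$.

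\begin{theo}\label{blb}
Let $\sigma$ be a weight.
\begin{enumerate}
\item We have $\End_G(I(\sigma))=k[T]$, and $I(\sigma)$ is a free $k[T]$-module.
\item Every non-zero subrepresentation of $I(\sigma)$ contains $f(T)I(\sigma)$ for some $f \neq 0$.
\end{enumerate}
If $\kappa$ is an extension of $k$ and $\lambda \in \kappa$, let $\pi(\sigma,\lambda) = (\kappa \otimes_k I(\sigma))/(T-\lambda)$.
\begin{enumerate}
\setcounter{enumi}{2}
\item The representation $\pi(\sigma,\lambda)$ is admissible and of finite length over $\kappa$.
\item If $\lambda$ is regular, then $\pi(\sigma,\lambda)$ is absolutely irreducible, and is isomorphic to the principal series $\Ind_B^G(\mu_{\lambda'}\omega^s \otimes \mu_\lambda \omega^{r+s})$. If in addition it is a constituent of some $\pi(\tau,\nu)$, then $\nu=\lambda$.
\end{enumerate}
\end{theo}

\begin{proof}
Item (1) is proposition 8 and theorem 19 of \cite{BL}. Items (3) and (4) are part of the classification in \cite{BL} (see theorem 30 there), completed in \cite{Bre} for $\lambda=0$. We recall the argument for (2). The subrepresentation contains a weight $\tau$, and hence the image of a non-zero map $u : I(\tau) \to I(\sigma)$. If $\tau=\sigma$, we apply (1). Otherwise, $\tau$ and $\sigma$ have dimensions $1$ and $p$ in some order, $u=g(T)\alpha$ for a standard map $\alpha$, and there is a map $\beta : I(\sigma) \to I(\tau)$ with $\alpha\beta=T^2-\zbar(p)$ (see \cite{BL} and \S 6 of \cite{Her}). We then take $f(T)=u\beta$. All these statements are gathered in \S 2.1 of \cite{DEG}, whose normalization of $T$ we use.
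\end{proof}

If $\lambda$ is regular, then (4) and the Iwasawa decomposition give
\begin{equation}\label{dims}
\dim \Hom_{KZ}(\sigma,\pi(\sigma,\lambda))=1, \qquad \dim \pi(\sigma,\lambda)^{K_n} = p^{n-1}(p+1).
\end{equation}

The next two results are known (see \cite{DEG} and \S 5 of \cite{Pimage}). We give proofs that are valid for all $p$.

\begin{prop}\label{fingen}
If $W \in \cat$ is finitely generated, then
\begin{enumerate}
\item $W$ has a finite filtration, each of whose graded pieces is either admissible of finite length or isomorphic to some $I(\sigma)$;
\item every subobject of $W$ is finitely generated;
\item if $W$ is not of finite length, then $W$ contains a copy of some $I(\sigma)$.
\end{enumerate}
\end{prop}

\begin{proof}
The module $W$ is generated by a finite $\OO[KZ]$-submodule. A composition series of this submodule gives a filtration of $W$ whose graded pieces are quotients of some $I(\sigma)$. By theorem \ref{blb}, the proper quotients of $I(\sigma)$ are admissible and of finite length. This proves (1). It also shows that $I(\sigma)$ is noetherian, which proves (2).

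In the situation of (3), the filtration provides a subobject of $W$ that is an extension of some $I(\sigma)$ by an admissible object $W_1$ of finite length. By Frobenius reciprocity and Pontryagin duality, $\Ext^1_\cat(I(\sigma),W_1)$ injects into $\Ext^1_{\OO[\![K]\!]}(W_1^\vee,\sigma^\vee)$. This group is finite, because $W_1^\vee$ is finitely generated over the noetherian ring $\OO[\![K]\!]$. The class of our extension is therefore killed by a non-zero $f \in k[T]$. This means that the injective map $f(T) : I(\sigma) \to I(\sigma)$ lifts to a map $I(\sigma) \to W$, which is injective as well.
\end{proof}

An object of $\cat$ is locally finite if it is a union of subobjects of finite length.

\begin{coro}\label{injhull}
If $\pi \in \cat$ is irreducible, then its injective hull $J_\pi$ in $\cat$ is locally finite.
\end{coro}

\begin{proof}
If not, then $J_\pi$ contains a copy of some $I(\sigma)$, which in turn contains $\pi$. But every non-zero subobject of $I(\sigma)$ has infinite length, by (1) and (2) of theorem \ref{blb}.
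\end{proof}

By Gabriel's theory \cite{Gab}, the irreducible objects of $\cat$ are partitioned into blocks $\blk$, and the category of locally finite objects is the product of the categories $\cat_\blk$ of those whose constituents lie in $\blk$. Let $\blk$ be a block that contains an absolutely irreducible representation. It is then finite (see \cite{Pblocks}), and we set
\[ J_\blk = \bigoplus_{\pi \in \blk} J_\pi, \qquad E_\blk = \End_G(J_\blk). \]
By corollary \ref{injhull}, $J_\blk$ is injective in $\cat$ and is a cogenerator of $\cat_\blk$. The functor $\Hom_G(\cdot,J_\blk)$ is an anti-equivalence between $\cat_\blk$ and the category of pseudocompact $E_\blk$-modules. The center $\cen_\blk$ of $E_\blk$ acts on every object of $\cat_\blk$, and this action commutes with all morphisms.

\begin{theo}\label{paskunas}
Let $\blk$ be a block that contains an absolutely irreducible representation.
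\begin{enumerate}
\item The ring $\cen_\blk$ is local, and $E_\blk$ is a finitely generated $\cen_\blk$-module.
\item If $\blk$ contains $\pi(\sigma,\lambda)$ with $\lambda \in k$ regular, then $\blk=\{\pi(\sigma,\lambda),\pi(\sigma',\lambda')\}$ for some weight $\sigma'$, and the map $\cen_\blk \to \End_G(J_\pi)$ is surjective for both $\pi \in \blk$.
\end{enumerate}
\end{theo}

\begin{proof}
Item (1) is theorem 1.1 and corollary 1.5 of \cite{PT}. In (2), we have $\pi(\sigma,\lambda)=\Ind_B^G(\chi_1 \otimes \chi_2\omega^{-1})$ with $\chi_1(p) \neq \chi_2(p)$, so that $\chi_1\chi_2^{-1} \neq 1,\omega^{\pm 1}$. The block is then generic, and its other element is $\Ind_B^G(\chi_2 \otimes \chi_1\omega^{-1})$ (see \cite{Pblocks}). For a generic block, $E_\blk$ is a generalized matrix algebra over its center, whose two diagonal entries are free of rank $1$. This is proved in \S 8 of \cite{Pimage} for $p \geq 5$, and in \cite{Pant} together with \cite{Pdef} for all $p$.
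\end{proof}

\section{Specialization functors}\label{secspe}

In this section, we construct a sequence of quotient functors $C_i$ on the finitely generated objects of $\cat$. We prove that they are exact for $i \gg 0$, and that their invariant vectors can be lifted uniformly in $i$.

For $i \geq 3$, let $\OO_i$ be the ring of integers of the unramified extension of $L$ of degree $i$, let $k_i \subset \kbar$ be its residue field, and choose $\lambda_i$ such that $k_i=k(\lambda_i)$. Both $\lambda_i$ and $\lambda_i'$ are regular and of degree $i$ over $k$. If $W$ is an $\OO$-module, we write $W_i = \OO_i \otimes_\OO W$.

We fix a weight $\sigma$. Let $\blk_i$ be the block of $\pi(\sigma,\lambda_i)$ in $\cat(\OO_i)$, and write $J_i$ and $\cen_i$ for $J_{\blk_i}$ and $\cen_{\blk_i}$. If $\tau$ is a weight, let
\[ S_i(\tau) = \{ \nu \in \{\lambda_i,\lambda_i'\} \text{ such that } \pi(\tau,\nu) \in \blk_i \}. \]
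Note that $\lambda_i \in S_i(\sigma)$. By (4) of theorem \ref{blb}, if $P \in k_i[T]$ is monic and irreducible, and if $I(\tau)_i/P$ has a constituent in $\blk_i$, then $P=T-\nu$ with $\nu \in S_i(\tau)$.

\begin{lemm}\label{central}
There exists $z_i \in \cen_i$ such that for every weight $\tau$, every $\nu \in S_i(\tau)$ and every $n \geq 1$, the element $z_i$ acts on $I(\tau)_i/(T-\nu)^n$ by $T-\nu$ times a unit of $k_i[T]/(T-\nu)^n$.
\end{lemm}

\begin{proof}
Fix $\tau$ and $\nu$, and let $Q_n=I(\tau)_i/(T-\nu)^n$ and $\pi=Q_1$. The object $Q_n$ has length $n$, and all of its constituents are isomorphic to $\pi$. By \eqref{dims}, $\Hom_G(I(\tau)_i,Q_n)$ has dimension at most $n$. Since it contains $k_i[T]/(T-\nu)^n$, we get
\[ \End_G(Q_n) = \Hom_G(I(\tau)_i,Q_n) = k_i[T]/(T-\nu)^n. \]
The space $\Hom_G(\pi,Q_n)$ is the kernel of $T-\nu$ on this module, so it is a line. Hence $Q_n$ has socle $\pi$, and embeds in $J_\pi$. The endomorphism $T-\nu$ of $Q_2$ extends to $J_\pi$, so it comes from $\cen_i$ by (2) of theorem \ref{paskunas}. The map $\cen_i \to k_i[T]/(T-\nu)^2$ is therefore surjective. If $\mm$ is the maximal ideal of $\cen_i$, this map induces a non-zero $k_i$-linear form $\mm/\varpi\mm \to k_i \cdot (T-\nu)$.

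As $(\tau,\nu)$ varies, we get at most $2p(p-1)$ linear forms. Since $2p(p-1) \leq p^3 \leq |k_i|$, their kernels do not cover $\mm/\varpi\mm$. Let $z_i \in \mm$ lie outside all of them. For $n \geq 2$, it acts on $Q_n$ by a polynomial that is congruent modulo $(T-\nu)^2$ to $c \cdot (T-\nu)$ with $c \in k_i^\times$. This proves the lemma.
\end{proof}

If $W \in \cat$, let $H_i(W)=\Hom_{\OO_i[G]}(W_i,J_i)$. This is an exact contravariant functor of $W$, with values in $\cen_i$-modules.

\begin{defi}\label{defci}
If $W \in \cat$ is finitely generated, then $C_i(W)$ is the quotient of $W_i$ by the intersection of the kernels of the maps $\phi \in H_i(W)[z_i]$. We say that $W$ is good at $i$ if $z_i$ is surjective on $H_i(W)$.
\end{defi}

By the snake lemma, an extension of two objects that are good at $i$ is good at $i$.

\begin{lemm}\label{good}
Let $W \in \cat$ be finitely generated.
\begin{enumerate}
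\item If $W=I(\tau)$, then $W$ is good at every $i$, and $C_i(W) = W_i/\prod_{\nu \in S_i(\tau)}(T-\nu)$.
\item If $W$ is of finite length, then $H_i(W)=0$ for $i \gg 0$.
\item In general, $W$ is good at $i$ for $i \gg 0$. For every $i$, $C_i(W)$ is an object of finite length of $\cat_{\blk_i}$, and $\Hom_G(C_i(W),J_i)=H_i(W)[z_i]$.
\end{enumerate}
\end{lemm}

\begin{proof}
Since $J_i$ is locally finite, a map $I(\tau)_i \to J_i$ has a non-zero kernel. By (2) of theorem \ref{blb}, $H_i(I(\tau))$ is therefore a torsion $k_i[T]$-module. It is the direct sum of its $(T-\nu)$-primary parts for $\nu \in S_i(\tau)$. By lemma \ref{central}, $z_i$ acts on such a part by $T-\nu$ times a unit of $k_i[\![T-\nu]\!]$. Moreover, $T-\nu$ is surjective on $H_i(I(\tau))$, because it is injective on $I(\tau)_i$. Hence $z_i$ is surjective, and its kernel consists of the maps that factor through
\[ I(\tau)_i \Big/ \prod_{\nu \in S_i(\tau)}(T-\nu) = \bigoplus_{\nu \in S_i(\tau)} \pi(\tau,\nu). \]
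These maps separate the points of this direct sum, which proves (1).

If $W$ is of finite length, then only finitely many irreducible representations over $\kbar$ occur in the extensions of scalars of its constituents. Since $\lambda_i$ and $\lambda'_i$ have degree $i$, (4) of theorem \ref{blb} shows that none of them comes from $\blk_i$ if $i \gg 0$. This proves (2).

The first assertion of (3) follows from (1), (2) and proposition \ref{fingen}. The same d\'evissage shows that $H_i(W)[z_i]$ is finite for every $i$. The module $C_i(W)$ is then a finitely generated submodule of a finite sum of copies of $J_i[z_i]$. It is therefore of finite length and killed by $z_i$, and the last formula follows.
\end{proof}

\begin{prop}\label{exact}
If $0 \to W' \to W \to W'' \to 0$ is an exact sequence of finitely generated objects of $\cat$, and if $W''$ is good at $i$, then
\[ 0 \to C_i(W') \to C_i(W) \to C_i(W'') \to 0 \]
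is exact. In particular, this sequence is exact for $i \gg 0$.
\end{prop}

\begin{proof}
By the snake lemma, the sequence
\[ 0 \to H_i(W'')[z_i] \to H_i(W)[z_i] \to H_i(W')[z_i] \to 0 \]
is exact. By lemma \ref{good}, it is the image of the sequence of the proposition under the functor $\Hom_G(\cdot,J_i)$, which is exact and faithful on $\cat_{\blk_i}$.
\end{proof}

\begin{prop}\label{uniform}
If $W \in \cat$ is finitely generated and if $n \geq 1$, then there exists a finite $\OO$-submodule $U$ of $W$ such that for $i \gg 0$, the image of $U_i$ in $C_i(W)$ contains $C_i(W)^{K_n}$.
\end{prop}

\begin{proof}
If $W$ is of finite length, then $C_i(W)=0$ for $i \gg 0$ and we take $U=0$.

Suppose next that $W=I(\tau)$, and let $d=p^{n-1}(p+1)$. If $t$ is transcendental over $k$, then $t$ is regular and $\pi(\tau,t)=k(t) \otimes_{k[T]} I(\tau)$. Since $I(\tau)$ is torsion free over $k[T]$, formula \eqref{dims} shows, after clearing denominators, that $I(\tau)^{K_n}$ contains $d$ vectors $v_1,\hdots,v_d$ that are linearly independent over $k[T]$. Their matrix in a $k[T]$-basis of $I(\tau)$ has a non-zero $d \times d$ minor. If $i \gg 0$, then neither $\lambda_i$ nor $\lambda_i'$ is a root of this minor. By \eqref{dims} again, the images of the $v_j$ then form a basis of $\pi(\tau,\nu)^{K_n}$ for each $\nu \in S_i(\tau)$. The set $S_i(\tau)$ has at most two elements, so by lemma \ref{good} and Lagrange interpolation, we can take for $U$ the span of the $v_j$ and the $Tv_j$.

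By proposition \ref{fingen}, it remains to treat an extension $0 \to W' \to W \to W'' \to 0$, assuming that the result holds for $W'$ and $W''$ and for all $n$. Let $U'' \subset W''$ be attached to $n$, and let $X$ be a finite $\OO$-submodule of $W$ that maps onto $U''$. Choose $m \geq n$ such that $K_m$ acts trivially on $X$, and let $U' \subset W'$ be attached to $m$. If $i \gg 0$ and $y \in C_i(W)^{K_n}$, then some $x \in X_i$ has the same image as $y$ in $C_i(W'')$. By proposition \ref{exact}, the difference between $y$ and the image of $x$ lies in $C_i(W')^{K_m}$, and so it comes from $U'_i$. We can therefore take $U=X+U'$.
\end{proof}

\section{Construction of closed subrepresentations}\label{secult}

In this section, we use the functors $C_i$ to produce closed subrepresentations. A single index $i$ is enough when the reduction is finitely generated. In general, we pass to an ultraproduct.

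\begin{theo}\label{nullst}
If $\Pi \neq 0$ has a central character and a lattice whose reduction is finitely generated, then $\Pi$ has a non-zero quotient that is residually of finite length.
\end{theo}

\begin{proof}
Let $M=\Pi/\Pi^0$ and $V=M[\varpi]$, so that $V$ is finitely generated. We can assume that $V$ is not of finite length. By proposition \ref{fingen}, it then contains some $I(\sigma)$, and we apply the constructions of \S \ref{secspe} to this weight. Choose $i$ such that $V$ and $V/I(\sigma)$ are good at $i$. By proposition \ref{exact}, $C_i(V)$ contains $C_i(I(\sigma))$, which is non-zero.

Each $M[\varpi^n]$ is a successive extension of copies of $V$, so it is finitely generated and good at $i$. The sequences
\[ 0 \to M[\varpi^a] \to M[\varpi^{a+b}] \xrightarrow{\varpi^a} M[\varpi^b] \to 0 \]
therefore remain exact after applying $C_i$. It follows that $N=\varinjlim_n C_i(M[\varpi^n])$ is divisible, and that $N[\varpi]=C_i(V)$. This module is non-zero and has finite length over $k_i[G]$, and hence over $k[G]$. The image of $M$ generates $N$ over $\OO_i$, so the resulting map $\Pi \to \Pi(N)$ is non-zero. Its image is closed by lemma \ref{closedim}. This image is residually of finite length, and it is a quotient of $\Pi$ by the open mapping theorem.
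\end{proof}

Let $\ult$ be a non-principal ultrafilter on the set of integers $i \geq 3$. We say that a property holds for almost all $i$ if it holds on an element of $\ult$. This is the case if it holds for $i \gg 0$. Let $R_n$ be the ultraproduct of the rings $\OO_i/\varpi^n$. The ring $R_n$ is flat over $\OO/\varpi^n$, we have $R_{n+1}/\varpi^n=R_n$, and $R_1$ is a field. Therefore $\OO^\sharp = \varprojlim_n R_n$ is a complete discrete valuation ring with uniformizer $\varpi$, and $\OO^\sharp/\varpi^n=R_n$. Its field of fractions $L^\sharp$ is a complete extension of $L$.

If $W \in \cat$, let $W^\sharp = \OO^\sharp \otimes_\OO W$. We say that a sequence $(x_i)_i$ with $x_i \in W_i$ is bounded if there is a finite $\OO$-submodule $U$ of $W$ such that $x_i \in U_i$ for all $i$. A finite $\OO$-module $U$ is a sum of cyclic modules, so $\OO^\sharp \otimes_\OO U$ is the ultraproduct of the $U_i$. Since $W$ is the union of its finite $\OO$-submodules, $W^\sharp$ is the module of bounded sequences, modulo those that vanish for almost all $i$. The group $G$ acts on it termwise.

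\begin{theo}\label{mainult}
If $M \in \cat$ is divisible and is not locally finite, then $M^\sharp$ has a divisible $\OO^\sharp[G]$-submodule $N$ such that $N \neq 0$ and $N \neq M^\sharp$.
\end{theo}

\begin{proof}
By proposition \ref{fingen}, $M$ contains some $I(\sigma)$, and we apply the constructions of \S \ref{secspe} to this weight. Every $x \in M^\sharp$ is represented by a bounded sequence $(x_i)_i$ in some finitely generated subobject $W$ of $M$. Let $N$ be the set of those $x$ such that the image of $x_i$ in $C_i(W)$ is zero for almost all $i$. If $W \subset W'$ are both finitely generated, then $C_i(W) \to C_i(W')$ is injective for $i \gg 0$ by proposition \ref{exact}. The condition therefore does not depend on $W$, and $N$ is an $\OO^\sharp[G]$-submodule of $M^\sharp$.

Let $v$ be a non-zero vector of $\sigma \subset I(\sigma)$. It generates $I(\sigma)$, so its image in $C_i(I(\sigma))$ is non-zero for all $i$, and $v \notin N$. On the other hand, the vectors
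\[ x_i = (T-\lambda_i)(T-\lambda_i')v \]
are all non-zero, and they form a bounded sequence since they lie in the span of $v$, $Tv$ and $T^2v$. By lemma \ref{good}, they define a non-zero element of $N$.

It remains to show that $N$ is divisible. Take $x \in N$. Since $M^\sharp$ is divisible, we can write $x=\varpi y$, where $y$ is represented by a bounded sequence $(y_i)_i$ in a finitely generated $W \subset M$. There exists $n$ such that $K_n$ fixes all the $y_i$. The module $W[\varpi]$ is finitely generated by proposition \ref{fingen}. Applying proposition \ref{exact} to the subobjects $W[\varpi]$ and $\varpi W$ of $W$, we see that for $i \gg 0$, the sequence
\[ 0 \to C_i(W[\varpi]) \to C_i(W) \xrightarrow{\varpi} C_i(W) \]
is exact. Since $\varpi y \in N$, the image of $y_i$ in $C_i(W)$ lies in $C_i(W[\varpi])^{K_n}$ for almost all $i$. By proposition \ref{uniform}, there is a bounded sequence $(y'_i)_i$ in $W[\varpi]$ such that $y'_i$ and $y_i$ have the same image in $C_i(W)$ for almost all $i$. It defines an element $y'$ of $M^\sharp$ with $\varpi y'=0$ and $y-y' \in N$. Hence $x=\varpi(y-y') \in \varpi N$.
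\end{proof}

\begin{proof}[Proof of theorem C]
Let $M=\Pi/\Pi^0$. The quotient of $L^\sharp \hatotimes_L \Pi$ by its lattice $\OO^\sharp \hatotimes_\OO \Pi^0$ is $M^\sharp$. Since $L^\sharp \hatotimes_L \Pi$ is irreducible, lemma \ref{divsub} and theorem \ref{mainult} imply that $M$ is locally finite. So is $M[\varpi]=\Pi^0/\varpi\Pi^0$.
\end{proof}

\section{Irreducible unitary representations}\label{secirr}

In this section, we prove theorems A and B, and we give the example announced in the introduction. We first treat the representations that lie in a block. The method is that of \S 4 of \cite{Pimage}, where $\Pi$ is assumed to be admissible.

\begin{prop}\label{inblock}
Let $\Pi$ be an irreducible unitary representation with $\End_G(\Pi)=L$. If $M=\Pi/\Pi^0$ is locally finite and contains an absolutely irreducible representation, then
\begin{enumerate}
\item $\Pi$ is residually of finite length, and in particular admissible;
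\item $L' \hatotimes_L \Pi$ is irreducible for every complete extension $L'$ of $L$.
\end{enumerate}
\end{prop}

\begin{proof}
Since $\End_G(\Pi)=L$, the representation $\Pi$ has a central character. The module $M$ is the direct sum of its components in the various blocks, and these are divisible. By lemma \ref{divsub}, $M$ lies in a single $\cat_\blk$, and theorem \ref{paskunas} applies to $\blk$. Write $J$, $E$ and $\cen$ for $J_\blk$, $E_\blk$ and $\cen_\blk$, and let $H=\Hom_G(M,J)$. This is a non-zero $E$-module. It is torsion free over $\OO$ because $M$ is divisible, and $\bigcap_n \varpi^n H=0$ because $\varpi^n H$ kills $M[\varpi^n]$.

We have $\End_G(M)=\End_G(\Pi^0)=\OO$, so $\cen$ acts on $M$, and hence on $H$, through a map $\cen \to \OO$. If $h \in H$ is non-zero, then $Eh$ is finitely generated over $\OO$ by (1) of theorem \ref{paskunas}. Let $H' = H \cap (Eh)[1/\varpi]$. This $E$-module lies in a finite dimensional $L$-vector space and contains no line, so it is generated over $\OO$ by finitely many elements $\phi_1,\hdots,\phi_d$. Let $N \subset M$ be the kernel of $(\phi_1,\hdots,\phi_d) : M \to J^d$. Every map $M/N \to J$ extends to $J^d$, so $\Hom_G(M/N,J)=H'$ and $\Hom_G(N,J)=H/H'$. Since $H/H'$ is torsion free, we get $\Hom_G(N/\varpi N,J)=0$, and $N$ is divisible. As $N \neq M$, lemma \ref{divsub} gives $N=0$, and therefore $H=H'$. It follows that $\Hom_G(M[\varpi],J)=H/\varpi H$ is finite, so that $M[\varpi]$ has finite length. It is admissible by proposition \ref{fingen}, which proves (1).

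The above holds for every $h \neq 0$, so $H[1/\varpi]$ is a simple $E[1/\varpi]$-module of finite dimension over $L$. By Gabriel's anti-equivalence, $\End_E(H)=\End_G(M)=\OO$. Burnside's theorem now shows that the image of $E$ in $\End_\OO(H)$ contains $\varpi^c\End_\OO(H)$ for some $c$.

Let $L'$ be a complete extension of $L$. As an $L$-Banach space, it is isomorphic to $c_0(A,L)$ for some set $A$. Hence $L' \hatotimes_L \Pi = c_0(A,\Pi)$, and its quotient by the lattice $c_0(A,\Pi^0)$ is $\bigoplus_A M$. Let $\Sigma$ be a non-zero closed $L'$-subrepresentation, and let $N_\Sigma \subset \bigoplus_A M$ be the corresponding divisible module. Let $Y$ be the set of elements of
\[ \Hom_G\Big(\bigoplus_A M,J\Big) = H^A = H \otimes_\OO \OO^A \]
that vanish on $N_\Sigma$. This is a proper $E$-submodule, which is closed for the product topology, and $H^A/Y$ is torsion free. It is therefore stable under $\End_\OO(H)$, so that $Y=H \otimes_\OO Y_0$ where $Y_0$ is closed in $\OO^A$ and $\OO^A/Y_0$ is non-zero and torsion free. Being compact, $\OO^A/Y_0$ is a product of copies of $\OO$. Hence $Y_0$ is killed by a non-zero continuous linear form on $\OO^A$, that is, by a non-zero $w=(w_a)_a \in c_0(A,\OO)$.

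For every $m \in M$, the element $(w_a m)_a$ of $\bigoplus_A M$ is then killed by $Y$. It belongs to $N_\Sigma$, because $J$ is a cogenerator. This means that $\Sigma$ contains $w \otimes \Pi$, where $w$ is viewed in $L'$. Since $\Sigma$ is a closed $L'$-subspace, it is equal to $L' \hatotimes_L \Pi$, which proves (2).
\end{proof}

Note that if $M \neq 0$ is locally finite, then it contains an absolutely irreducible representation after a finite extension of $L$. Indeed, an irreducible object of $\cat$ is admissible, so its endomorphism ring is a finite field, over which it splits.

\begin{proof}[Proof of theorem A]
Suppose that (1) holds. Then $\Pi$ is absolutely irreducible and has a central character, and $\Pi/\Pi^0$ is locally finite by the proof of theorem C. These properties, as well as (1), are preserved by a finite extension of $L$, and admissibility can be checked after such an extension. Proposition \ref{inblock} therefore shows that $\Pi$ is admissible.

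Suppose that (2) holds. By theorem 1.1 of \cite{DS}, we have $\End_G(\Pi)=L$. The representations $I(\sigma)$ are not admissible, so $\Pi/\Pi^0$ is locally finite by proposition \ref{fingen}. Proposition \ref{inblock} then applies to $L_1 \otimes_L \Pi$ for some finite extension $L_1$ of $L$. If $L'$ is a complete extension of $L$, then $\Pi$ is irreducible over a compositum of $L'$ and $L_1$, and hence over $L'$. This proves (1), and also shows that $\Pi$ is residually of finite length.
\end{proof}

\begin{proof}[Proof of theorem B]
If $v \in \Pi$, let $f_v : c_0(G,L) \to \Pi$ be the map $(a_g)_g \mapsto \sum_g a_g \cdot gv$.

Suppose that (1) holds, and take $v \neq 0$. It is clear that $\Pi$ is irreducible. The map $f_v$ is surjective and hence open, so $f_v(c_0(G,\OO))$ is a lattice. Its reduction is generated by $v$, which proves (2).

If (2) holds, then the quotient given by theorem \ref{nullst} is $\Pi$ itself. Hence $\Pi$ is residually of finite length, and (3) follows.

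Suppose finally that (3) holds. By theorem 1.1 of \cite{DS}, $\End_G(\Pi)$ is finite dimensional, so $\Pi$ becomes a finite direct sum of absolutely irreducible admissible representations over a finite extension of $L$. As we saw in the proof of theorem A, these are residually of finite length, and hence so is $\Pi$. If $v \neq 0$, then the image of $f_v$ is closed by lemma \ref{closedim}. It is therefore equal to $\Pi$, which proves (1).
\end{proof}

We end with the example. As in Soergel's example \cite{Soe} for $\mathrm{SL}_2(\mathbf{R})$, we induce an infinite dimensional irreducible representation of the torus, here one of the kind found in \cite{Dia}.

\begin{prop}\label{example}
If $|k|>3$, then there exists an irreducible unitary $L$-Banach representation of $G$ with trivial central character that is not admissible.
\end{prop}

\begin{proof}
Let $L'$ be the completion of the maximal unramified extension of $L$, with ring of integers $\OO'$. Let $\xi_n$ be a root of unity of order prime to $p$ that generates the unramified extension of degree $n!$. Let $u = 1+\sum_{n \geq 1} \varpi^{a_n}\xi_n$ with $1 \leq a_1<a_2<\cdots$, and let $u_n$ be the $n$-th partial sum. We have $L(u_n)=L(\xi_n)$, so $\xi_m=P_{m,n}(u_n)$ for $m \leq n$, with $P_{m,n} \in L[X]$. If each $a_{n+1}$ is chosen large enough, then $P_{m,n}(u)-\xi_m \in \varpi^n\OO'$ for all $m \leq n$. The ring $L[u]$ is then dense in $L'$.

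Take $\zeta=1$, and let $\ell \in \OO^\times$ lift a regular element $\lambda$ of $k$. Let $\Pi$ be the continuous induction from $B$ to $G$ of the $L'$-valued character $\mu_{\ell u}^{-1} \otimes \mu_{\ell u}$, and let $\Pi^0$ be its unit ball. We have $\Pi^0/\varpi\Pi^0 = \kbar \otimes_k \pi$ with $\pi=\pi(1,\lambda)$. Hence $\Pi$ is irreducible over $L'$, and is not admissible as an $L$-Banach representation. It remains to show that every closed $L$-subrepresentation of $\Pi$ is stable under $u$, and hence under $L'$.

Let $R=\OO[X]/(\varpi^n,X^n)$, and let $Q$ be the smooth induction of the $R$-valued character $\mu_{\ell(1+X)}^{-1} \otimes \mu_{\ell(1+X)}$. All of its constituents are isomorphic to $\pi$. The coinvariants of $\pi$ under the unipotent radical of $B$ are the inducing character, so $\Hom_G(\pi,Q)$ is the socle of $R$ by Frobenius reciprocity. This socle is a line, and therefore $Q$ embeds in $J_\pi$. By (2) of theorem \ref{paskunas}, $X$ acts on $Q$ as some element $z$ of the center of the block. We have $\Pi^0/\varpi^n = (\OO'/\varpi^n) \otimes_R Q$, where $X$ maps to $u-1$. Hence $u-1$ acts on $\Pi^0/\varpi^n$ as $z$, and so it preserves all $\OO[G]$-submodules. Since this holds for every $n$, lemma \ref{divsub} finishes the proof.
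\end{proof}

\begin{rema}
The representation of proposition \ref{example} fails both halves of condition (1) of theorem A. We have not determined whether the equality $\End_G(\Pi)=L$, together with irreducibility over $L$ alone, implies admissibility.
\end{rema}

\end{document}
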